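\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nss}[1]{\textnormal{\textsf{nss}}[#1]}
\newcommand{\rlce}[1]{\textsc{lce}_{r}(#1)}
\newcommand{\llce}[1]{\textsc{lce}_{\ell}(#1)}
\newcommand{\pad}{\texttt{\$}}
\newcommand{\casehead}[1]{\smallskip\noindent\textsf{\textbf{#1}}}

\title{Linear Work Parallel Runs over\\General Ordered Alphabets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Linear Work Parallel Runs over General Ordered Alphabets}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parallel algorithms}
\keywords{runs, squares, Lyndon array, PRAM, general ordered alphabet}

\begin{document}
\maketitle

\begin{abstract}
Runs are the periodic substrings that cannot be extended without breaking their period, such as $\texttt{ississi}=(\texttt{iss})^{7/3}$ in \texttt{mississippi}.
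If symbols can only be compared by order, then the Lyndon array and all runs of a length-$n$ string can still be found in $\Oh(n)$ sequential time (Bille et al., ICALP 2020; Ellert and Fischer, ICALP 2021).
The known fast parallel algorithms take $\Oh(n\lg n)$ work, even for deciding whether the string contains a square (Apostolico and Breslauer, SIAM J.\ Comput.\ 1996), and Bille et al.\ raised the question of computing the Lyndon array efficiently in parallel.
We compute the Lyndon array and all runs with optimal $\Oh(n)$ work.
The time is $\Oh(\lg^2 n)$ on a deterministic CREW PRAM, and $\Oh(\lg n)$ in expectation on a randomized CRCW PRAM.
\end{abstract}

\section{Introduction and Related Work}

A square is a non-empty string of the form $UU$, and the runs of a string describe all of its squares in linear space \cite{KK99}.
The cost of finding them depends on what an algorithm may do with the symbols.
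With equality tests alone, detecting a single square takes $\Theta(n\lg n)$ time \cite{ML84} (see \cite{EGG23} for the dependence on the alphabet size).
If the symbols can be sorted in linear time, then $\Oh(n)$ time suffices for all runs \cite{KK99}.
Between these two models lie the \emph{general ordered alphabets}, whose symbols can be compared by order but take $\Omega(n\lg n)$ time to sort.
Bannai et al.\ \cite{Bannai17} reduced the computation of runs to the \emph{Lyndon array} and a linear number of \emph{longest common extensions (LCEs)}.
After several improvements for the LCEs \cite{GKRW16,Crochemore16}, Bille et al.\ \cite{Bille20} obtained the Lyndon array in linear time for general ordered alphabets, and Ellert and Fischer \cite{EF21} did the same for the runs.

The parallel algorithms have not followed this development.
Crochemore and Rytter \cite{CR91} and Apostolico \cite{Apo92} showed how to detect squares in polylogarithmic time.
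Apostolico and Breslauer \cite{AB96} reached $\Oh(\lg\lg n)$ time with $\Oh(n\lg n)$ work, which is optimal for equality tests.
The Lyndon factorization, a small part of the information in the Lyndon array, was computed in $\Oh(\lg n)$ time with $\Oh(n\lg n)$ work by Apostolico and Crochemore \cite{AC95}.
For alphabets of constant size, linear work can be obtained for all of these problems from a suffix tree \cite{Har97,FM96}, but over a general ordered alphabet this route sorts the symbols.
To our knowledge, $\Oh(n\lg n)$ is the best work bound known in this model for computing the Lyndon array or detecting squares in polylogarithmic time.
Bille et al.\ name the parallel computation of the Lyndon array as a problem for future work \cite[Section 8]{Bille20}.
The obstacle is that both linear time algorithms are amortized: an LCE is cheap only because of the LCEs computed before it.

\subparagraph*{Our Contributions.}
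We compute the Lyndon array and all runs over a general ordered alphabet with $\Oh(n)$ work.
A deterministic algorithm takes $\Oh(\lg^2 n)$ time (\cref{thm:det}), and a Las Vegas algorithm takes $\Oh(\lg n)$ expected time (\cref{thm:rand}).
The same bounds follow for square detection and the Lyndon factorization.
The work is optimal. We do not claim this for the time, and \cite{AB96} remains faster if $\Theta(n\lg n)$ work is acceptable.

Our starting point is the idea of Ellert and Fischer \cite{EF21}.
A long match copies the order of nearby suffixes, and this allows the LCEs between next smaller suffixes to be computed while charging each text position only once.
We show that this argument survives when the computation is cut into $\Oh(n/\tau)$ independent tasks on blocks of polylogarithmic length $\tau$.
Each task then needs only a constant number of long LCEs, on which it may spend $\Oh(\tau)$ time.
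To supply these, we select a sparse set of positions in such a way that equal substrings receive equal selections.
Such sets are well known for integer alphabets \cite{KK19,BGP20,KS24,EK26}, where the constructions sort or hash short substrings, or inspect their bits.
Ours uses only a linear number of comparisons.
It rests on a second property of neighbouring suffix minima: their LCE is short enough to be charged to the text around them, unless this text is periodic.

\subparagraph*{A Note on the Model.}
We use the PRAM with words of $\Theta(\lg n)$ bits.
The \emph{work} of an algorithm is its total number of operations, and the \emph{time} is its number of parallel steps.
The only operation on symbols is a comparison with outcome $<$, $=$ or $>$, which takes constant time.
The deterministic algorithm needs concurrent reads but no concurrent writes (CREW).
The randomized one also writes concurrently, and the processor with the smallest number succeeds (priority CRCW).

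\medskip
\Cref{sec:prelim} fixes the notation and lists the results that we use.
\Cref{sec:blocks} computes the Lyndon array and the runs with the help of a slow LCE oracle, and \cref{sec:oracle} constructs this oracle.
\Cref{sec:random} reduces the time by randomization.

\section{Preliminaries}
\label{sec:prelim}

Intervals such as $[i,j]$ and $[i,j)$ contain only integers, and $\lg$ is the binary logarithm.

\subparagraph*{Strings.}
The input is $S[1..n]$.
We set $S[x]=\pad$ for all integers $x\notin[1,n]$, where $\pad$ is a new smallest symbol, and write $S_x=S[x]S[x+1]\cdots$ for the suffix at $x$.
The lexicographical order is denoted by $\prec$. For $x\in[1,n+1]$, the padding does not affect the order of the suffixes.
The \emph{right extension} $\rlce{x,y}$ is the length of the longest common prefix of $S_x$ and $S_y$.
The \emph{left extension} $\llce{x,y}$ is the length of the longest common suffix of $S[1..x]$ and $S[1..y]$.

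\begin{lemma}[{see \cite[Lemma 1]{EF21}}]\label{lem:order}
If $S_x\preceq S_y\preceq S_z$, then $\rlce{x,z}\le\min(\rlce{x,y},\rlce{y,z})$.
\end{lemma}

\subparagraph*{Periods and Runs.}
A string $U$ has \emph{period} $p\ge1$ if $U[i]=U[i+p]$ whenever both symbols exist.
The shortest period can be found in linear sequential time with the Knuth--Morris--Pratt algorithm.
A \emph{run} $\langle i,j,p\rangle$ is a substring $S[i..j]$ of the input that has shortest period $p$ and length at least $2p$, and that cannot be extended to either side with period $p$.
It is \emph{decreasing} if $S_i\succ S_{i+p}$.

\begin{lemma}\label{lem:fw}
\textup{(a)} A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\textup{(b)} If $U$ has period $p$, and a substring of $U$ of length at least $p$ has a period $q$ that divides $p$, then $U$ has period $q$.
\textup{(c)} If two substrings of $S$ with shortest periods $p$ and $q$ share at least $p+q$ positions, then $p=q$, and their union has period $p$.
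\begin{proof}
Part (a) is due to Fine and Wilf \cite{FW65}.
In (b), the symbols of $U$ are determined by their positions modulo $p$, and the substring contains every residue.
For (c), apply (a) to the overlap and then (b) to both substrings.
\end{proof}
\end{lemma}

\subparagraph*{Lyndon Words and Next Smaller Suffixes.}
For $x\in[1,n]$, let $\nss{x}\le n+1$ be the smallest $y>x$ with $S_y\prec S_x$.
We call $(x,\nss{x})$ an \emph{edge}.
A \emph{Lyndon word} is a string that is smaller than all of its proper non-empty suffixes.
The longest Lyndon word that starts at $x$ has length $\nss{x}-x$ \cite{Franek16}, and these lengths form the \emph{Lyndon array}.

\begin{lemma}[\cite{Bille20,EF21}]\label{lem:seq}
Over a general ordered alphabet, the array $\textnormal{\textsf{nss}}$ and the values $\rlce{x,\nss{x}}$ and $\llce{x,\nss{x}}$ for all $x$ with $\nss{x}\le n$ can be computed in $\Oh(n)$ sequential time.
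\end{lemma}

\begin{lemma}[{\cite{Bannai17}, as presented in \cite[Section 3]{EF21}}]\label{lem:runs}
Let $y=\nss{x}\le n$, $p=y-x$, $l=\llce{x,y}$ and $r=\rlce{x,y}$.
If $l\le p<l+r$, then $\langle x-l+1,\,y+r-1,\,p\rangle$ is a decreasing run.
Every decreasing run is obtained in this way from exactly one $x$.
\end{lemma}

The other runs become decreasing when the order of the input symbols is reversed.
Only the runs that end at position $n$ are decreasing for both orders.

\subparagraph*{Parallel Primitives.}
On the CREW PRAM, the following problems on $m$ items take $\Oh(\lg m)$ time.
With $\Oh(m)$ work, we can compute prefix sums and prefix minima, select the median \cite{Han07}, and find for every item the nearest smaller item on either side \cite{BSV93}.
Sorting takes $\Oh(m\lg m)$ work \cite{Cole88}.
The last three algorithms access the items only through comparisons.

\section{The Runs Algorithm on Blocks}
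\label{sec:blocks}

In this section we assume that LCEs are available, although far too slowly to request one for every edge.

\begin{definition}[Oracle]
Let $\lceil\lg n\rceil\le\tau\le n$.
A \emph{$\tau$-oracle with delay $q$} returns any requested value $\ell=\rlce{x,y}$ or $\ell=\llce{x,y}$ with $x\ne y$ in either of two ways: in $\Oh(1+\min(\tau,\ell))$ time on a single processor, or with $\Oh(\tau)$ work in $\Oh(q)$ time.
\end{definition}

We cut $[1,n]$ into \emph{blocks} of $\tau$ positions (the last one may be shorter).
For a block $A$, let $A^+$ be the union of $A$ and the next block, if there is one.
A position $x\in A$ is \emph{open} if $\nss{x}\notin A^+$, that is, if $S_x$ is smaller than all suffixes that start later in $A^+$.
It is a \emph{prefix minimum} if $S_x$ is smaller than all suffixes that start earlier in $A$.
From left to right, the suffixes at the open positions increase, and those at the prefix minima decrease.
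The last prefix minimum holds the smallest suffix of the block.

\subsection{Computing the Short Edges}

We apply \cref{lem:seq} to a window around each block.
A comparison of two suffixes may run past the end of the window, but one additional symbol is enough to decide all such comparisons correctly.

\begin{lemma}\label{lem:local}
Given a $\tau$-oracle and a block $A$, one processor can compute in $\Oh(\tau)$ time
\begin{enumerate}
\item the values $y=\nss{x}$, $\rlce{x,y}$ and $\min(2\tau,\llce{x,y})$ for all $x\in A$ that are not open;
\item the list of prefix minima of $A$ and the list of open positions of $A$, together with the right extension of every two neighbours in these lists.
\end{enumerate}
\begin{proof}
Let $A$ start at $a$, and let $a'=\max(1,a-2\tau)$ and $w=a+6\tau$.
If $w>n$, we use the window $W=S[a'..n]$, whose suffixes are suffixes of the input.
Otherwise we use $W=S[a'..w)\cdot c$, with a symbol $c$ that we choose as follows.

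Call a pair $x<y$ in $A^+$ \emph{unresolved} if $y+\rlce{x,y}\ge w$.
Then $p=y-x<2\tau$ is a period of $S[a+2\tau..w)$.
By \cref{lem:fw}(a), the shortest period $\rho$ of this string divides $p$.
Let $E\ge w$ be the first position with $S[E]\ne S[E-\rho]$.
Since $S[E-p]=S[E-\rho]$, every unresolved pair has $y+\rlce{x,y}=E$, and it has $S_y\prec S_x$ if and only if $S[E]<S[E-\rho]$.
We compute $\rho$. If $\rho\ge2\tau$, then no pair is unresolved, and $c$ is any new symbol.
Otherwise, one oracle call yields $E$.
We make $c$ a new smallest symbol if $S[E]<S[E-\rho]$, and a new largest symbol if not.
Now the suffixes that start in $A^+$ have the same order in $W$ as in $S$.
Their right extensions also agree, except that a match ending at $w$ in $W$ ends at $E$ in $S$.

Applying \cref{lem:seq} to $W$ gives the first item and both lists.
Neighbouring prefix minima are joined by an edge, so their extensions are known.
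It remains to treat the open positions, which we do in $W$ from left to right.
Let $x<y<z$ be consecutive open positions, let $p=y-x$, and let $\ell$ be the extension of $x$ and $y$.
If $\ell>p$, then $y$ and $y+p\in A^+$ have extension $\ell-p$.
Among the positions after $y$ in $A^+$, the smallest suffix starts at $z$, and hence $S_y\prec S_z\preceq S_{y+p}$.
By \cref{lem:order}, the extension of $y$ and $z$ is at least $\ell-p$.
Their comparison can therefore start at the left position $\max(y,x+\ell)$.
This position never moves backwards, and so all comparisons take $\Oh(|W|)=\Oh(\tau)$ time.
\end{proof}
\end{lemma}

\subsection{Computing the Long Edges}

An edge from an open position of a block $A$ ends at $n+1$, or at a prefix minimum of a block $B$ that lies beyond $A^+$.
Fix such a pair of blocks.
We list the open positions of $A$ from right to left, and the prefix minima of $B$ from left to right.
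Both lists are then in decreasing order of their suffixes, and \cref{alg:merge} merges them.
It maintains the two heads $x$ and $y$ and their extension $\ell$, using the usual rule for merging strings with known common prefixes (see \cite{NK08}).
When $x$ leaves its list, $y$ is the first position of $B$ with a smaller suffix.
If $x$ never leaves, then $B$ has no such position.

\begin{algorithm}
\begin{algorithmic}[1]
\Require The two non-empty lists, with the right extensions of their neighbours.
\Ensure For each open $x\in A$, the first $y\in B$ with $S_y\prec S_x$ (if any), and $\rlce{x,y}$.
\State let $x$ and $y$ be the heads of the lists of $A$ and $B$
\State $\ell\gets\rlce{x,y}$ \Comment{oracle call}
\Loop
  \If{$S[x+\ell]>S[y+\ell]$} report $(x,y,\ell)$ and set $u\gets x$
  \Else\ $u\gets y$
  \EndIf
  \If{$u$ is the last element of its list} stop
  \EndIf
  \State replace the head $u$ by its successor $u'$
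  \If{$\rlce{u,u'}\ne\ell$} $\ell\gets\min(\ell,\rlce{u,u'})$ \Comment{stored value}
  \Else\ $\ell\gets\ell+\rlce{x+\ell,y+\ell}$ \Comment{oracle call}
  \EndIf
\EndLoop
\end{algorithmic}
\caption{Find the edges from block $A$ to block $B$.}
\label{alg:merge}
\end{algorithm}

There are at most $2\tau$ iterations, and we have to bound the cost of the oracle calls.
A call with heads $x,y$ starts from a known lower bound $\ell$ (which is $0$ for the first call) and stops at the \emph{frontier} $F=y+\rlce{x,y}$.
We \emph{charge} it to the interval $[y+\ell,F)$.
Its cost is $\Oh(1)$ plus the length of this interval, and never more than $\Oh(\tau)$.
The next lemma adapts the argument of \cite[Section 4.1]{EF21} to a single pair of blocks.

\begin{lemma}\label{lem:charge}
Every call starts at or after the frontiers of all earlier calls. In particular, no position is charged twice.
\begin{proof}
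Consider a call with heads $x,y$ and lower bound $\ell$, and let $u$ be the element that has just left its list.
The extension of $u$ with either head is $\ell$, so $\rlce{u,y}=\ell$.
Every element $v$ that has left so far satisfies $S_v\succeq S_u\succ S_y$.
By \cref{lem:order}, it has $\rlce{v,y}\le\ell$.
Let $x',y'$ be the heads of an earlier call. We show that $y'+\rlce{x',y'}\le y+\ell$.

\casehead{Case 1: $y'=y$.}
Then $x'$ has left its list, and thus $\rlce{x',y}\le\ell$.

\casehead{Case 2: $y'<y$.}
Then $y'$ has left its list, and thus $k=\rlce{y',y}\le\ell$.
Let $t=y-y'<\tau$.
The relation $S_{y'+t}\prec S_{y'}$ is decided within the first $t+k+1$ symbols of $S_{y'}$.
If $\rlce{x',y'}>t+k$, then the same symbols occur at $x'$, which gives $S_{x'+t}\prec S_{x'}$.
This is impossible because $x'$ is open and $x'+t\in A^+$.
Hence $y'+\rlce{x',y'}\le y'+t+k\le y+\ell$.
\end{proof}
\end{lemma}

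This does not yet bound the cost by $\Oh(\tau)$, since the frontier may move far beyond $B$.
Periodicity shows that it can make only a constant number of long jumps.

\begin{lemma}\label{lem:merge}
\Cref{alg:merge} takes $\Oh(\tau)$ time on one processor.
\begin{proof}
Let $g=\max B+1$, and call an oracle call \emph{far} if its frontier is at least $g+2\tau$.
By \cref{lem:charge}, the other calls are charged at most $3\tau$ positions in total.

The \emph{shift} $y-x$ grows in every iteration, and by less than $2\tau$ overall.
Take three consecutive far calls, with shifts $d_1<d_2<d_3$ and frontiers $F_1\le F_2\le F_3$.
For $i\in\{1,2,3\}$ and $z\in[g,F_i)$ we have $S[z]=S[z-d_i]$.
Let $e=d_2-d_1$ and $e'=d_3-d_2$.
The string $U=S[g..F_2)$ occurs at $g-d_2$ and at $g-d_3$, so it has period $e'$.
Its prefix $S[g..F_1)$ occurs at $g-d_1$ and at $g-d_2$, so it also has period $e$.
This prefix has length at least $2\tau>e+e'$.
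By \cref{lem:fw}(a,b), $U$ has period $\gcd(e,e')$, and hence period $e$.
If $F_2>F_1+e$, then
\[
S[F_1]=S[F_1+e]=S[F_1+e-d_2]=S[F_1-d_1],
\]
which contradicts the mismatch at $F_1$.
Therefore the middle call is charged at most $F_2-F_1\le d_2-d_1$ positions.
Over all far calls except the first and the last, this sums to less than $2\tau$.
The two exceptions cost $\Oh(\tau)$ each.
\end{proof}
\end{lemma}

The left extensions of the long edges need no new algorithm.
The reason is an observation on nested edges from \cite[Section 4.2]{EF21}, which we restate for open positions.

\begin{lemma}\label{lem:left}
If $x'<x$ are open positions of one block and $y=\nss{x}\le n$, then $\llce{x,y}\le x-x'$.
\begin{proof}
Otherwise $S[x'..x]=S[x'+d..y]$ for $d=y-x$.
All suffixes that start in $(x',y)$ are larger than $S_{x'}$, so $S_{x'}\prec S_{x'+d}$.
Removing the first $x-x'$ symbols of both gives $S_x\prec S_y$, a contradiction.
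\end{proof}
\end{lemma}

\subparagraph*{Putting the blocks together.}
We apply \cref{lem:local} to all blocks in parallel.
Next we consider the smallest suffix of each block, and find for each block the nearest block with a smaller one on either side.
This takes $\Oh(n/\tau)$ suffix comparisons in $\Oh(\lg n)$ steps.
With the oracle, it takes $\Oh(n)$ work and $\Oh(q\lg n)$ time.
We obtain $\Oh(n/\tau)$ pairs of blocks, and discard the adjacent ones.

As in \cite{BSV93}, these pairs cover all long edges.
Indeed, let $x\in A$ be open and $\nss{x}\in B$.
All suffixes that start strictly between the two blocks are larger than $S_x$ and $S_{\nss{x}}$, and thus larger than the smallest suffixes of $A$ and $B$.
So $B$ is the nearest smaller block to the right of $A$, or $A$ is the nearest smaller block to the left of $B$.

One processor per pair executes \cref{alg:merge}.
For an open position $x$, the value $\nss{x}$ is the smallest position reported for $x$, or $n+1$ if there is none.
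After sorting the pairs by their left block, prefix minima yield these values, along with the right extensions, with $\Oh(n)$ work in $\Oh(\lg n)$ time.
Then one processor per block asks the oracle for the left extensions of its long edges.
By \cref{lem:left}, the answers for all open positions but the leftmost sum to at most $\tau$, so this takes $\Oh(\tau)$ time.

Finally, we apply \cref{lem:runs} to each edge.
A short edge has $p<2\tau$, and so its truncated left extension suffices.
We repeat everything for the reversed order of symbols, this time dropping the runs that end at $n$, and collect the runs with prefix sums.
This proves the following reduction.

\begin{lemma}\label{lem:reduction}
Given a $\tau$-oracle with delay $q$, the Lyndon array and all runs can be computed with $\Oh(n)$ work and space in $\Oh(\tau+q\lg n)$ time.
\end{lemma}

\section{Algorithm for Constructing the Oracle}
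\label{sec:oracle}

We cannot afford to sort the $n$ symbols, but we can sort $\Oh(n/\lg n)$ strings of length $\Oh(\lg n)$.
We therefore cut $S$ into that many pieces, name the pieces by sorting, and answer LCE queries on the short string of names.
For this to work, equal substrings must be cut in the same way.

\subsection{Sorting Short Strings}

The next lemma is a parallel version of multikey quicksort \cite{BS97}. Similar bounds for the CRCW PRAM are given in \cite{JRV96}.

\begin{lemma}\label{lem:sort}
Any $m\le n$ strings of length at most $L=\Oh(\lg^2 n)$ can be sorted, with equal strings receiving equal ranks, using $\Oh(m(L+\lg n))$ work and $\Oh(\lg^2 n)$ time.
\begin{proof}
First let $L=\Oh(\lg n)$, and pad all strings to length $L$ with a new smallest symbol.
We maintain an ordered partition into groups.
The strings of a group share a known prefix, whose length is the \emph{depth} of the group.
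In one round, each group of depth $d<L$ selects the median of its symbols at index $d+1$.
It splits into the strings with a smaller, an equal and a larger symbol, and the middle part gets depth $d+1$.
For every string, a round either halves its group or increases its depth.
So there are $\Oh(\lg n)$ rounds, each with $\Oh(m)$ work and $\Oh(\lg n)$ time.

For larger $L$, cut each string into parts of length $\lceil\lg n\rceil$ (the last may be shorter) and rank all parts.
Then sort the resulting sequences of $\Oh(\lg n)$ ranks.
\end{proof}
\end{lemma}

\subsection{Choosing the Anchors}
\label{sec:anchors}

The cuts will be made at positions that we call \emph{anchors}.
We continue the partition into blocks of exactly $\tau$ positions on both sides of $[1,n]$.

\subparagraph*{Periodic positions.}
A position $x$ is \emph{periodic} if $S[x..x+3\tau)$ has a period of at most $\tau$, and \emph{aperiodic} otherwise.
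It is a \emph{border} if exactly one of $x-1$ and $x$ is periodic.
All aperiodic positions lie in $(-3\tau,n]$, and $n+1$ is a border.
If $x$ is aperiodic and $x<y\le x+\tau$, then $\rlce{x,y}<3\tau$.

For a block that starts at $a$, let $\rho$ be the shortest period of $S[a+\tau..a+3\tau)$.
By \cref{lem:fw}(a,b), a position $x$ of the block is periodic if and only if $\rho\le\tau$ and this period extends over $S[x..x+3\tau)$.
Thus the periodic positions of a block form an interval that can be found in $\Oh(\tau)$ time, and the block has at most three borders.

\subparagraph*{Staircases.}
Assume that $[x-\tau,x+\tau]$ contains no periodic position.
We call $x$ \emph{left-dominant} if $S_x\prec S_z$ for all $z\in[x-\tau,x)$, and \emph{right-dominant} if $S_x\prec S_z$ for all $z\in(x,x+\tau]$.
If $[i-2\tau,i+2\tau]$ contains no periodic position, then the smallest suffix that starts in $[i-\tau,i+\tau]$ does so at a dominant position.
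Window minima are a classical way to choose anchors \cite{SWA03}, but there can be too many of them.
In a string of increasing symbols, almost every position is right-dominant.
We will thin them out by using the fact that they are sorted.

\begin{definition}[Staircase]
A \emph{staircase} is a set of positions with values, such that the values of two positions at distance at most $\tau$ always strictly increase from left to right, or always strictly decrease.
A \emph{chain} is a maximal sequence of consecutive elements with gaps of at most $\tau$, and its first element is its \emph{head}.
\end{definition}

The values along a chain are strictly monotone, and any two heads are more than $\tau$ apart.
With their suffixes as values, the left-dominant positions form a decreasing staircase and the right-dominant positions an increasing one.
The rest of the construction is carried out separately for each of these two \emph{dominant staircases}.

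\subparagraph*{Keys.}
First we replace the suffixes by strings of small total length.
For a chain $x_1<\dots<x_r$, let $p_t=x_{t+1}-x_t$ and $\ell_t=\rlce{x_t,x_{t+1}}$.
A position $x_t$ with $2\le t\le r-2$ is \emph{keyed} if
\[
\ell_t<p_{t-1}+p_t+p_{t+1}.
\]
Its \emph{key} is the prefix of length $\ell_t+1\le3\tau$ of the larger one of $S_{x_t}$ and $S_{x_{t+1}}$.
The key is larger than the smaller of these suffixes, and not larger than the other.
Hence the keys along a chain are strictly monotone, and the keyed positions with their keys again form a staircase.
The keys of one block have total length $\Oh(\tau)$, since each gap $p_t$ is counted at most three times.

\begin{lemma}\label{lem:keyed}
Every element of a dominant staircase is within distance $5\tau$ of a head or a keyed position.
\begin{proof}
Let the element be $x_k$, and assume $x_1<x_k-5\tau$.
Let $s$ be maximal with $x_{k-1}-x_s\ge3\tau$.
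Then $s\ge2$ and $x_s\ge x_k-5\tau$.
Suppose that none of $x_s,\dots,x_{k-2}$ is keyed.
For $t\in[s,k-2]$, the substring $U_t=S[x_t..x_{t+1}+\ell_t)$ has period $p_t\le\tau$.
For $t\in[s,k-3]$, the substrings $U_t$ and $U_{t+1}$ share $\min(\ell_t,\,p_{t+1}+\ell_{t+1})\ge p_t+p_{t+1}$ positions.
By \cref{lem:fw}(c), all $U_t$ have the same shortest period, and this is also a period of $S[x_s..x_{k-1})$.
Then $x_s$ is periodic, although it is dominant.
\end{proof}
\end{lemma}

\subparagraph*{Marks.}
Next we replace the keys by small integers.
From every block that has keyed positions, we take the key of the first one.
Let $Z_1\prec\dots\prec Z_k$ be the distinct strings among these, the \emph{splitters}.
The \emph{class} of a keyed position is the number of splitters that are not larger than its key.
Classes have $h=\Oh(\lg n)$ bits, which we number from $1$ (least significant) to $h$.

In the spirit of Cole and Vishkin \cite{CV86}, we look at the bit in which neighbours differ.
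A head of the staircase of keyed positions gets the \emph{mark} $h+1$.
Any other keyed position is marked only if its class differs from that of its predecessor, and its mark is the most significant bit in which the two classes differ.
For example, a chain with classes $5,5,6,9,10,11$ has the marks $h+1,-,2,4,2,1$.
A marked position $y$ is a \emph{left peak} if its mark exceeds all marks in $[y-\tau,y)$, and a \emph{right peak} if its mark exceeds all marks in $(y,y+\tau]$.
With the marks as values, the peaks of either kind form a staircase.
In particular, a block contains at most $h+1$ peaks of each kind.

\begin{lemma}\label{lem:peaks}
Every keyed position is within distance $3\tau$ of a peak.
\begin{proof}
Let $y$ be keyed.
If the head of its chain is in the same block, then this head is marked.
Otherwise, the chain contains the first keyed position of this block and the first keyed position of the previous block.
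Their keys are distinct splitters, so the class changes between them.
In both cases there is a marked position $y'$ within distance $2\tau$ of $y$.

We claim that there is a larger mark between any two positions $u<v\le u+\tau$ with the same mark $b$.
Since $v$ is not a head, we have $b\le h$, and $u$ is not a head either.
The classes from the predecessor of $u$ to $v$ are monotone.
Without a larger mark in between, they would agree in all bits above $b$.
Bit $b$ would then be monotone as well, yet it changes both at $u$ and at $v$.
This proves the claim.

Now let $z$ have the largest mark in $[y'-\tau,y'+\tau]$.
By the claim, no other position of this interval within distance $\tau$ of $z$ has the same mark.
So $z$ is a left peak if $z\ge y'$, and a right peak otherwise.
\end{proof}
\end{lemma}

The \emph{anchors} are the borders, the heads of the two dominant staircases, and all peaks.

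\begin{lemma}\label{lem:anchors}
There are $\Oh((n\lg n)/\tau)$ anchors, and there is a value $\Delta=\Oh(\tau)$ with $\Delta\ge3\tau$ such that the following holds.
\begin{description}
\item[Density.] Every aperiodic position is within distance $\Delta$ of an anchor.
\item[Consistency.] If $S[i-\Delta..i+\Delta]=S[j-\Delta..j+\Delta]$, then both or neither of $i$ and $j$ are anchors.
\end{description}
\begin{proof}
Only $\Oh(n/\tau)$ blocks contain anchors, and each of them has $\Oh(1)$ borders and heads and $\Oh(h)$ peaks.
Let $i$ be aperiodic.
If a periodic position lies within distance $2\tau$ of $i$, then so does a border.
Otherwise a dominant position lies within distance $\tau$, and \cref{lem:keyed,lem:peaks} give an anchor within distance $9\tau$.

For consistency, regard the two lists of splitters as fixed, so that a class depends only on the key.
No other part of the definition refers to the blocks.
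Being periodic depends on $3\tau$ symbols, and so does every comparison in the definition of dominance.
Heads, keys, marks and peaks are each determined by the symbols and the previously defined objects within distance $\Oh(\tau)$.
As there is a constant number of such stages, the total distance is $\Oh(\tau)$.
\end{proof}
\end{lemma}

\subsection{Computing the Anchors}

We assign one processor to each block.
If the block starts at $a$, then all comparisons that define its dominant positions are decided within $S[a-\tau..a+5\tau)$.
We apply \cref{lem:seq} to this window.
The previous smaller suffix of a position $y$ starts at the largest $x<y$ with $\nss{x}>y$, so it can be found with a stack.
This gives the dominant positions and the heads.
To test whether $x_t$ is keyed, we compare at most $p_{t-1}+p_t+p_{t+1}$ symbols.
All of this takes $\Oh(\tau)$ time per block.

Then we sort the $\Oh(n/\tau)$ splitters.
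We compute the common prefixes of adjacent splitters naively and build a sparse table for range minima over their lengths.
This takes $\Oh(n)$ work, and afterwards the common prefix of any two splitters is available in constant time.
The binary search of Manber and Myers \cite{MM93} now finds the class of a key $K$ in $\Oh(|K|+\lg n)$ time.
A block may have $\Theta(\tau)$ keys, so we cannot afford a search for each of them.
Fortunately, the peaks depend on only a few of the classes.

\begin{lemma}\label{lem:compute}
Given the sorted splitters, all peaks and their marks can be computed in $\Oh(\tau)$ time with one processor per block.
\begin{proof}
It suffices to compute the largest mark in every prefix and in every suffix of each block.
Indeed, $y$ is a left peak if and only if the prefix maximum of its block increases at $y$, to a value that exceeds the maximum of the previous block from $y-\tau$ on.
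Right peaks are symmetric.

Let $u_1<\dots<u_r$ be the keyed positions of a block. They belong to one chain.
We search for the classes of $u_1$, of $u_r$, and of the predecessor of $u_1$ in the chain if it exists.
This gives the mark of $u_1$, and the smallest and largest classes $\alpha\le\beta$ in the block.
For an integer $j\ge1$, let $\nu(j)$ be its least significant set bit.
The most significant bit in which two integers $c<c'$ differ is $\max\{\nu(j)\mid c<j\le c'\}$.
Hence the largest mark among $u_2,\dots,u_t$, or among $u_{t+1},\dots,u_r$, is the maximum of $\nu$ over a prefix or a suffix of $(\alpha,\beta]$.

Such a maximum is attained at a \emph{record}, by which we mean a $j\in(\alpha,\beta]$ such that $\nu(j)$ exceeds all values of $\nu$ on $(\alpha,j)$ or all values of $\nu$ on $(j,\beta]$.
There are at most $2h$ records.
We list them in $\Oh(h)$ time, by repeatedly adding the lowest set bit starting from $\alpha+1$, and by repeatedly clearing it starting from $\beta$.
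A key has class at least $j$ if and only if it is not smaller than $Z_j$.
So it remains to merge the sorted keys of the block with the sorted splitters $Z_j$ of the records.

We process the keys in increasing order.
For a key $K$, we advance through the splitters while they are not larger than $K$, and we start the first of these comparisons from scratch.
Suppose that we have found $Z\preceq K$ with a common prefix of length $\ell$, and let $Z'$ be the next splitter.
If $Z$ and $Z'$ share fewer than $\ell$ symbols, then $Z'\succ K$.
Otherwise we resume the comparison after $\ell$ symbols.
The time for $K$ is $\Oh(|K|)$ plus the number of splitters passed.
For the whole block, it is $\Oh(\tau+h)=\Oh(\tau)$.
\end{proof}
\end{lemma}

\subsection{Answering the Queries}
\label{sec:queries}

Let $L=\lceil\lg n\rceil$ and $\tau=L^2$, so that there are $\Oh(n/\lg n)$ anchors.
(If $\tau>n$, then $n$ is bounded by a constant.)
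We cut $S[1..n]$ into \emph{pieces}, starting at position $1$.
The piece that starts at $u$ ends just before the first anchor in $(u,u+L]$, and it has length $L$ if there is no such anchor.
We add $S[n+1]$ as a final piece.
Every anchor in $[1,n+1]$ starts a piece, and there are $m=\Oh(n/\lg n)$ pieces.
Prefix computations give the pieces, and for each position its piece, the next anchor and the next aperiodic position.
Replacing each piece by its rank (\cref{lem:sort}) yields a string $T$ of length $m$ whose last symbol is unique.

For right extensions in $T$, we use the recursion of K\"arkk\"ainen et al.\ \cite{KSB06}.
We rank the triples $T[u..u+3)$ with $u\not\equiv0\pmod 3$ by sorting (padding $T$ at the end).
Then we write down the ranks for $u\equiv1$ and those for $u\equiv2$, end both sequences with a unique symbol, and recurse on their concatenation.
The length shrinks to $2m/3+\Oh(1)$, so all levels take $\Oh(m\lg m)=\Oh(n)$ work and $\Oh(\lg^2n)$ time.
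A query compares at most two symbols until neither index is divisible by three, counts the matching triples recursively, and then finds the mismatch in the next triple.
It takes $\Oh(\lg n)$ time.

To compute $\rlce{i,j}$ for distinct $i,j\in[1,n]$, we move $i$ and $j$ in lockstep over matching symbols.
We stop at the first mismatch that we see.
Until then, both positions stay in $[1,n]$, except possibly after the jump in Step~4.

\casehead{Step 1.}
Compare $4\Delta+1$ symbols, and advance by $2\Delta$.
The two positions now have equal contexts of radius $2\Delta$.
In particular, both or neither are periodic.

\casehead{Step 2.}
If they are periodic, then advance by the smaller of their distances to the next aperiodic position, and compare $2\Delta+1$ symbols.
The skipped symbols match: by \cref{lem:fw}(c), the shortest period does not change along consecutive periodic positions, and both sides start with the same $3\tau$ symbols.
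After this step, the two positions are aperiodic and have equal contexts of radius $2\Delta$.

\casehead{Step 3.}
By density, $i+\delta$ is an anchor for some $\delta\in[-\Delta,\Delta]$.
By consistency, so is $j+\delta$.
Move to these anchors.
Both start a piece, and the $\Delta$ symbols before them match.

\casehead{Step 4.}
Skip all matching pieces with one query on $T$, and compare $\Delta+L+1$ further symbols.
These contain a mismatch.
Otherwise, consistency would place the anchors in $(i,i+L]$ and in $(j,j+L]$ at the same offsets, and the pieces at $i$ and $j$ would be equal.

\smallskip
A query consists of $\Oh(\tau)$ symbol comparisons in at most three batches, a constant number of lookups, and one query on $T$.
In parallel, it takes $\Oh(\tau)$ work and $\Oh(\lg n)$ time.
A single processor needs $\Oh(\tau)$ time, and only $\Oh(1+\ell)$ time if it finds the answer $\ell$ in Step~1.
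For left extensions, we build the same structure for the reversed string.
We summarize the construction, and combine it with \cref{lem:reduction}.

\begin{lemma}\label{lem:oracle}
For $\tau=\lceil\lg n\rceil^2$, a $\tau$-oracle with delay $\lg n$ can be constructed with $\Oh(n)$ work and space in $\Oh(\lg^2n)$ time.
\end{lemma}

\begin{theorem}\label{thm:det}
The Lyndon array and all runs of a length-$n$ string over a general ordered alphabet can be computed on a deterministic CREW PRAM with $\Oh(n)$ work and space in $\Oh(\lg^2n)$ time.
\end{theorem}

A string contains a square if and only if it contains a run.
A position $x$ starts a factor of the Lyndon factorization if and only if $\nss{z}\le x$ for all $z<x$, which can be tested with prefix maxima.
So both problems are solved within the same bounds.

\section{Logarithmic Time with Randomization}
\label{sec:random}

We now set $\tau=L=\lceil\lg n\rceil$ and work on the CRCW PRAM.
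All steps that use one processor per block then take $\Oh(\lg n)$ time.
Three parts of the oracle have to be replaced.

\subparagraph*{Sorting.}
Instead of \cref{lem:sort}, we use the randomized algorithm of J\'aJ\'a, Ryu and Vishkin \cite{JRV96}.
It sorts $m$ strings of total length $N$ over a general ordered alphabet with $\Oh(N+m\lg m)$ work in $\Oh(\lg m)$ time, with high probability.
We restart it whenever it exceeds these bounds.

\subparagraph*{Fewer anchors.}
For this $\tau$, the bound in \cref{lem:anchors} is only $\Oh(n)$, so we thin out the peaks once more.
They form four staircases, and we treat each of them separately.
The \emph{span} of a chain is the interval from its first to its last element.
A position $z$ in a span gets the \emph{label} $(b,z-x)$, where $x\le z$ is the nearest element of the chain and $b$ is its mark.
The marks along a chain are strictly monotone, so all labels in one span are distinct.
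For each of the $\Oh(\lg^2n)$ possible labels, we draw an independent uniform priority from a range of at least $\tau^2$ integers.
We \emph{select} $z$ if it is a head, or if one of the intervals $[z-\tau,z]$ and $[z,z+\tau]$ lies within a span and contains no position of smaller priority.
The selected positions replace the peaks as anchors.
With prefix and suffix minima of the priorities in each block, they are found in $\Oh(\tau)$ time per block.

Every peak $y$ is within distance $2\tau$ of a selected position.
Either its head is that close, or $[y-2\tau,y]$ lies within a span, and then a position of smallest priority in this interval is selected.
Once the priorities are fixed, the selection depends only on the peaks and their marks within distance $\Oh(\tau)$.
Thus density and consistency still hold for some $\Delta=\Oh(\tau)$.

Among $\tau+1$ distinct labels, a given one has the smallest priority with probability at most $1/(\tau+1)+\tau/\tau^2\le2/\tau$, where the second term accounts for ties.
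The expected number of anchors is therefore $\Oh(n/\tau)$.
We count them, and draw new priorities if there are more than twice this bound.
The expected number of attempts is at most two, and again there are $m=\Oh(n/\lg n)$ pieces.

\subparagraph*{Queries in constant time.}
The suffix tree of $T$ can be built with $\Oh(m\lg m)$ work in $\Oh(\lg m)$ time, using $\Oh(m^{1+\varepsilon})$ space for any fixed $\varepsilon>0$ \cite{AILSV88}.
Preparing it for lowest common ancestor queries fits in the same bounds \cite{SV88}, and then right extensions in $T$ take constant time.
One concurrent write finds the first mismatch in a batch of $\Oh(\tau)$ comparisons.
The oracle thus has delay $1$, and \cref{lem:reduction} gives our second result.

\begin{theorem}\label{thm:rand}
For every fixed $\varepsilon>0$, the Lyndon array and all runs of a length-$n$ string over a general ordered alphabet can be computed by a Las Vegas algorithm on a priority CRCW PRAM with $\Oh(n)$ expected work, $\Oh(\lg n)$ expected time and $\Oh(n^{1+\varepsilon})$ space.
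\end{theorem}

\section{Conclusion and Open Questions}

Over general ordered alphabets, the Lyndon array and the runs can be computed in polylogarithmic time with asymptotically no more work than in the sequential setting.
The best possible time for linear work remains open.
Encode the $i$-th bit of a binary sequence by the symbols $(2i,2i)$ if it is one, and by $(2i,2i+1)$ otherwise.
The resulting string has as many runs as the sequence has ones.
Hence detecting a square takes $\Omega(\lg n)$ time on a deterministic CREW PRAM \cite{CDR86}, and counting the runs takes $\Omega(\lg n/\lg\lg n)$ time on a deterministic CRCW PRAM with polynomially many processors \cite{BH89}.
Can \cref{thm:det} be improved to $\Oh(\lg n)$ time?
And can squares be detected with linear work in the $\Oh(\lg\lg n)$ time of \cite{AB96}?

\end{document}
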